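\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Law}{\operatorname{Law}}

\begin{document}

\title[Worst-Case Mixing of Step-Reinforced Walks]
{The Worst-Case Mixing Time of Step-Reinforced Random Walks on Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A step-reinforced random walk repeats a uniformly chosen earlier step with
probability $\alpha$, and otherwise takes a fresh step. We determine how much
this can delay mixing. Among all walks on finite groups with ordinary mixing
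time at most $m$, where $m\ge4$, the largest reinforced mixing time is
$m(1-\alpha)^{-m}$ up to absolute constants. This order is attained by simple
random walks on Cayley graphs of metabelian groups. Such a delay needs a very
large group: for every finite group $G$ and every step distribution, the
reinforced mixing time is at most a polynomial in the ordinary one times
$\log\log|G|$, and the exponent of $\log\log|G|$ is optimal. We also show that
every $\alpha\in(0,1)$ can speed up mixing by an unbounded factor.
\end{abstract}

\maketitle

\section{Introduction}
\label{Sec:Intro}

Random walks which reuse their own past steps are a basic model of long memory.
The reinforcement rule goes back to Simon \cite{Si55}, and its best known
instance is the \emph{elephant random walk} of Sch\"utz and Trimper
\cite{ScTr04}. In Euclidean space these walks have been studied in detail, see
for example \cite{BaBe16,Ku16,Bu18,Be21}. Work on other groups is much more
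recent \cite{MuTa26,PeQi26a,PeQi26b,Qi26}.

Mixing on a finite group $G$ was taken up by Peres and Qin \cite{PeQi26a}. Let
$t_\alpha$ be the total variation mixing time with reinforcement parameter
$\alpha$, so that $t_0$ is the mixing time of the ordinary walk. They showed that
reinforcement speeds up mixing on cycles when $\alpha\ge1/2$, and slows it by a
constant factor on the hypercube. When the step distribution is constant on
conjugacy classes, they proved that
\begin{equation}
\label{Equ:PQ}
t_\alpha\le \frac{C\,t_0}{1-\alpha}
\end{equation}
\cite[Proposition 1.7]{PeQi26a}. For symmetric step distributions they bounded
$t_\alpha$ by a multiple of $\log|G|$ times the relaxation time, and for lazy
ones they gave a bound through the isoperimetric profile
\cite[Propositions 1.8 and 1.9]{PeQi26a}. They also noted that new ideas may be
needed on non-abelian groups. These results leave open whether a comparison
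like \eqref{Equ:PQ} holds in general and, if it does not, what replaces it.

In this paper we settle this problem. The inequality \eqref{Equ:PQ} fails for
every $\alpha\in(0,1)$, even for simple random walks on Cayley graphs. The
correct general bound is
\[
t_\alpha\le 1100\, t_0\,(1-\alpha)^{-t_0},
\]
and for every $\alpha$ and every value $t_0\ge4$ it is sharp apart from the
numerical constant (Theorem~\ref{Thm:Worst}). If the order of the group may
enter the bound, then a polynomial comparison holds with no assumption on the
step distribution (Theorem~\ref{Thm:Poly}). For $\alpha<1/2$ it reads
\[
t_\alpha\le C(\alpha)\, t_0^{2}\,\log\log|G| .
\]

Mixing times are known to be sensitive to bounded changes of the edge weights,
on bounded degree graphs \cite{DiPe13} and on Cayley graphs \cite{HeKo24}. Here
the law of each single step is not changed at all, and only the dependence
between the steps is. The proof of \eqref{Equ:PQ} rests on the steps which are
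never repeated. Under conjugation invariance these can be moved next to one
another, and in general they cannot. Our main contribution is a group of
lamplighter type on which such steps fail to mix the walk unless $t_0$ of them
occur in a row, apart from an event of small probability. For mixing on ordinary
lamplighter groups see \cite{PeRe04}.

\subsection{Model}
\label{SubSec:Model}
Let $G$ be a finite group with identity $e$ and uniform distribution $\pi$, and
let $\mu$ be a probability measure on $G$. Fix $\alpha\in[0,1)$. Take
independent random variables $(g_j)_{j\ge1}$, $(\eta_j)_{j\ge2}$ and
$(u_j)_{j\ge2}$, where $g_j$ has law $\mu$, $\eta_j$ is Bernoulli with mean
$\alpha$, and $u_j$ is uniform on $\{1,\dots,j-1\}$. Put $X_1=g_1$ and, for
$j\ge2$,
\[
X_j=\begin{cases} X_{u_j} & \text{if } \eta_j=1,\\ g_j & \text{if } \eta_j=0.\end{cases}
\]
The \emph{step-reinforced random walk} is $S_n=X_1X_2\cdots X_n$. We say that
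$j$ \emph{copies} $u_j$ if $\eta_j=1$. All other indices, including $1$, are
called \emph{fresh}.

\medskip\noindent
{\bf Mixing times:}
Following \cite{PeQi26a}, let
\[
d_\alpha(n)=\|\Law(S_n)-\pi\|,\qquad
t_\alpha=\inf\{n\ge1: d_\alpha(\ell)\le 1/4 \text{ for all } \ell\ge n\}.
\]
We only consider pairs $(G,\mu)$ with $t_0<\infty$, that is, those for which the
ordinary walk is irreducible and aperiodic. The \emph{worst-case mixing time} is
\[
t_\alpha^*(m)=\sup\{t_\alpha(G,\mu): G \text{ finite},\ t_0(G,\mu)\le m\}.
\]

\medskip\noindent
{\bf Clusters:}
The edges $\{j,u_j\}$ form a random recursive tree. Keeping only those with
$\eta_j=1$ gives a forest, whose components we call \emph{clusters}. The
smallest element of a cluster is its only fresh index, and $X_j=g_r$ where $r$
is the smallest element of the cluster of $j$. Let $\Pi_n$ be the partition of
$\{1,\dots,n\}$ into clusters. An index $j$ is \emph{isolated} at time $n$ if
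$\{j\}\in\Pi_n$.

For any partition $\Pi$ of $\{1,\dots,\ell\}$, give its parts independent values
with law $\mu$, let $Y_j$ be the value of the part containing $j$, and put
$S_\Pi=Y_1\cdots Y_\ell$. Since $(g_j)$ is independent of the forest,
\begin{equation}
\label{Equ:Rep}
\Law(S_n\mid \Pi_n=\Pi)=\Law(S_\Pi).
\end{equation}
This description is due to K\"ursten \cite{Ku16} and Businger \cite{Bu18}, and on
groups it is \cite[Proposition 2.1]{PeQi26a}. It is an instance of the
representation of the draws from a balanced urn as a branching Markov chain on
the random recursive tree \cite{BaTh22,MaMa17}, the kernel here being
$x\mapsto\alpha\delta_x+(1-\alpha)\mu$.

\subsection{Notations}
\label{SubSec:Notations}
The following conventions are used throughout.
\begin{itemize}
\item[(i)] We write $\beta=1-\alpha$ and $[n]=\{1,\dots,n\}$. An empty product
in $G$ equals $e$.
\item[(ii)] $\|\cdot\|$ is the total variation distance, that is, half the
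$\ell^1$ distance.
\item[(iii)] $\bF_p$ is the field with $p$ elements and
$\bF_p^*=\bF_p\setminus\{0\}$.
\item[(iv)] $H$ and $I$ denote entropy and mutual information, with natural
logarithms. For a law $\rho$ on $G$, $D(\rho)=\log|G|-H(\rho)$ is its relative
entropy with respect to $\pi$.
\item[(v)] $C$ is an absolute constant, and $C(\cdot)$ depends only on the
displayed arguments. Both may change from line to line.
\end{itemize}

\subsection{Outline of the Paper}
In Section~\ref{Sec:Main} we construct the extremal groups
(Theorem~\ref{Thm:Ladder}) and determine $t_\alpha^*(m)$
(Theorem~\ref{Thm:Worst}). Section~\ref{Sec:Poly} proves the polynomial
comparison. Section~\ref{Sec:Applications} treats weak reinforcement, the factor
$\log\log|G|$, lazy walks, and the speed-up of mixing.

\section{Main Results and Their Proofs}
\label{Sec:Main}
We prove two theorems in this section. The \emph{Ladder Theorem} concerns
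products with a prescribed pattern of repeated factors, and does not involve
reinforcement. The \emph{Worst-Case Theorem} follows by combining it with
\eqref{Equ:Rep} and estimates on the forest.

\subsection{Ladder Theorem}
\label{SubSec:Ladder}

\begin{definition}
A partition of $[\ell]$ has an \emph{$m$-ladder} if it has a part $F$ such that
the translates $F+1,\dots,F+(m-1)$ are also parts.
\end{definition}

The simplest ladder consists of $m$ consecutive singletons. In that case
$S_\Pi$ is at least as close to uniform as the ordinary walk at time $m$. The
next theorem gives a group on which no product of length at most $n$ mixes
without a ladder.

\begin{theorem}
\label{Thm:Ladder}
Let $n\ge m\ge4$. There are a finite metabelian group $G=G(m,n)$ with
$\log\log|G|\le Cn\log n$, a symmetric generating set $\Gamma\not\ni e$, and a
set $\cZ\subset G$ with $\pi(\cZ)\le 0.01$, such that the following hold when
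$\mu$ is uniform on $\Gamma$.
\begin{itemize}
\item[(a)] $d_0(m)\le 0.01$.
\item[(b)] If $0\le\ell\le n$ and $\Pi$ is a partition of $[\ell]$ with no
$m$-ladder, then $\bP(S_\Pi\in\cZ)\ge0.99$.
\end{itemize}
\end{theorem}

The proof uses two classical facts. \emph{Weil's bound}
\cite[Theorem 5.38]{LiNi97} states that
$|\sum_{x\in\bF_p}e^{2\pi i f(x)/p}|\le(d-1)\sqrt p$ if $f\in\bF_p[x]$ has degree
$d$ with $1\le d<p$. The \emph{Schwartz--Zippel lemma} \cite{Sc80} states that a
non-zero polynomial over $\bF_p$ of total degree $d$, evaluated at independent
uniform elements of $\bF_p^*$, vanishes with probability at most $d/(p-1)$.

\begin{proof}
\emph{Step 1: the base group.}
Choose a prime $p$ with $10^9n^2\le p\le2\cdot10^9n^2$, and put
\[
B=\bF_p^3,\qquad \varphi(x)=(x,x^3,x^5),\qquad
Q=\{\varphi(x)+\varphi(y):x,y\in\bF_p\}.
\]
The map $\varphi$ is odd, so $Q=-Q$ and $0\in Q$. With $s=x+y$ and $r=xy$ we have
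\begin{equation}
\label{Equ:Newton}
\varphi(x)+\varphi(y)=(s,\ s^3-3sr,\ s^5-5s^3r+5sr^2).
\end{equation}
If $s\ne0$, the first two coordinates determine $s$ and $r$. Hence
\begin{equation}
\label{Equ:Sidon}
\varphi(x)+\varphi(y)=\varphi(x')+\varphi(y'),\quad x+y\ne0
\quad\Longrightarrow\quad \{x,y\}=\{x',y'\}.
\end{equation}
Substituting \eqref{Equ:Newton} shows that the polynomial
\[
\Psi(b_1,b_2,b_3)=b_1^6-5b_1^3b_2-5b_2^2+9b_1b_3
\]
vanishes on $Q$. On the diagonal,
\begin{equation}
\label{Equ:Diagonal}
\Psi(a,a,a)=a^2(a^2-1)(a^2-4).
\end{equation}

\smallskip
\emph{Step 2: admissible words.}
For a word $\sigma=(\sigma_1,\dots,\sigma_\ell)$ with letters in $\bF_p^*$, let
$\Pi(\sigma)$ be the partition of $[\ell]$ into the level sets of
$j\mapsto\sigma_j$, and let
\[
z_j(\sigma)=2\sum_{i<j}\varphi(\sigma_i)+\varphi(\sigma_j),\qquad j\in[\ell].
\]
Thus $z_{j+1}(\sigma)-z_j(\sigma)=\varphi(\sigma_j)+\varphi(\sigma_{j+1})$. Call
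$\sigma$ \emph{admissible} if
\begin{itemize}
\item[(A1)] $\sigma_i+\sigma_j\ne0$ for all $i,j$;
\item[(A2)] $z_j(\sigma)-z_i(\sigma)\notin Q$ whenever $|i-j|\ge2$;
\item[(A3)] $\Pi(\sigma)$ has no $m$-ladder.
\end{itemize}
For such a word the points $z_j(\sigma)$ are distinct, by (A1) for adjacent
indices and by (A2) for the others. Let $\Omega$ be the set of admissible words
of length at most $n$, including the empty word. Then $1\le|\Omega|\le p^n$.

\smallskip
\emph{Step 3: the group.}
Put $q=|\Omega|+7$, and let $L$ be the additive group of all functions
$f:\Omega\times B\to\bF_2^q$. For $b\in B$ let $(T_bf)(\sigma,x)=f(\sigma,x+b)$.
Define $G=L\rtimes B$ by
\[
(f,b)(f',b')=(f+T_bf',\,b+b').
\]
This group is metabelian, and $\log_2|G|=q|\Omega|p^3+3\log_2p$, so
$\log\log|G|\le Cn\log n$. Let $V$ be the subgroup of those $v\in L$ for which
\begin{equation}
\label{Equ:V}
\sum_{j\in F}v(\sigma,z_j(\sigma))=0
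\qquad\text{for all }\sigma\in\Omega\text{ and all }F\in\Pi(\sigma).
\end{equation}
For $x\in\bF_p^*$ and $v\in V$ put
\[
\gamma(x,v)=(0,\varphi(x))\,(v,0)\,(0,\varphi(x))=(T_{\varphi(x)}v,\,2\varphi(x)),
\]
and let $\Gamma$ be the set of these elements. They are distinct, none equals
$e$, and $\gamma(x,v)^{-1}=\gamma(-x,v)$. So $\Gamma$ is symmetric, and a
uniform element of $\Gamma$ has independent uniform $x$ and $v$. For any word
$\sigma$ of length $\ell$,
\begin{equation}
\label{Equ:Product}
\gamma(\sigma_1,v_1)\cdots\gamma(\sigma_\ell,v_\ell)
=\Big(\sum_{j=1}^\ell T_{z_j(\sigma)}v_j,\ 2\sum_{j=1}^\ell\varphi(\sigma_j)\Big).
\end{equation}
Finally let
\[
\cZ=\{(f,b)\in G: f(\sigma,0)=0\text{ for some }\sigma\in\Omega\}.
\]
Then $\pi(\cZ)\le|\Omega|2^{-q}\le0.01$.

\smallskip
\emph{Step 4: proof of (b).}
Let $\gamma(x_F,v_F)$ be the value of the part $F\in\Pi$, and put
$\sigma_j=x_F$ for $j\in F$. Outside an event of probability at most
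$n^2/(p-1)$ we have $x_F\ne\pm x_{F'}$ for all $F\ne F'$. In that case
$\Pi(\sigma)=\Pi$, and (A1) and (A3) hold.

If $j-i\ge2$, then $z_j(\sigma)-z_i(\sigma)=\sum_Fa_F\varphi(x_F)$, where the
$a_F$ are non-random non-negative integers with sum $a=2(j-i)\in[4,2n-2]$. As a
polynomial in the variables $x_F$, the expression
$\Psi(\sum_Fa_F\varphi(x_F))$ has degree at most $6$. Its value at
$x_F\equiv1$ is $\Psi(a,a,a)$, which is non-zero by \eqref{Equ:Diagonal} because
$p>2n$. So it vanishes with probability at most $6/(p-1)$. Summing over the
pairs $i<j$, we see that (A2) fails with probability at most $3n^2/(p-1)$.

Hence, with probability at least $1-4n^2/(p-1)\ge0.99$, we have
$\sigma\in\Omega$ and $\Pi(\sigma)=\Pi$. On this event write $S_\Pi=(f,b)$. By
\eqref{Equ:Product} and \eqref{Equ:V},
\[
f(\sigma,0)=\sum_{F\in\Pi}\ \sum_{j\in F}v_F(\sigma,z_j(\sigma))=0,
\]
so $S_\Pi\in\cZ$.

\smallskip
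\emph{Step 5: $m$ translates of $V$ span $L$.}
Call a word $\tau$ of length $m$ \emph{simple} if $\tau_i\ne\pm\tau_j$ for
$i\ne j$. Fix a simple word and put $y_i=z_i(\tau)$. We claim that
\begin{equation}
\label{Equ:Span}
T_{y_1}V+\dots+T_{y_m}V=L.
\end{equation}
Both $L$ and $V$ split as direct sums over $\sigma\in\Omega$ and over the $q$
coordinates of $\bF_2^q$, and the translations respect this splitting. So fix
$\sigma\in\Omega$, write $z_j=z_j(\sigma)$, and let $V_\sigma\subset\bF_2^B$ be
the subspace defined by the equations $\sum_{j\in F}v(z_j)=0$,
$F\in\Pi(\sigma)$.

Suppose that the spaces $T_{y_i}V_\sigma$ do not span $\bF_2^B$. Then a non-zero
linear functional vanishes on all of them. That is, there is a non-empty
$A\subset B$ with $\sum_{x\in A}v(x+y_i)=0$ for all $v\in V_\sigma$ and
$i\in[m]$. The indicator of $A+y_i$ is therefore a linear combination of the
indicators of the disjoint sets $\{z_j:j\in F\}$, $F\in\Pi(\sigma)$. Hence
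\[
A+y_i=\{z_j:j\in F_i\},\qquad i\in[m],
\]
where each $F_i$ is a non-empty union of parts of $\Pi(\sigma)$.

Fix $x\in A$, and define $j_i\in F_i$ by $z_{j_i}=x+y_i$. For $i<m$,
\[
z_{j_{i+1}}-z_{j_i}=\varphi(\tau_i)+\varphi(\tau_{i+1})\in Q\setminus\{0\}.
\]
By (A2), $j_{i+1}=j_i+\epsilon_i$ with $\epsilon_i=\pm1$. The left side above
then equals $\varphi(\epsilon_i\sigma_{j_i})+\varphi(\epsilon_i\sigma_{j_{i+1}})$,
and \eqref{Equ:Sidon} gives
\begin{equation}
\label{Equ:Pairs}
\{\sigma_{j_i},\sigma_{j_{i+1}}\}=\{\epsilon_i\tau_i,\epsilon_i\tau_{i+1}\}.
\end{equation}
For $i\le m-2$, both $\epsilon_i\tau_{i+1}$ and $\epsilon_{i+1}\tau_{i+1}$ thus
occur in $\sigma$. By (A1), all the $\epsilon_i$ have a common value $\epsilon$.
It is the unique sign for which $\epsilon\tau_1$ occurs in $\sigma$, so it does
not depend on $x$. The letters of $\tau$ are distinct, so intersecting two
consecutive instances of \eqref{Equ:Pairs} gives $\sigma_{j_i}=\epsilon\tau_i$
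for $1<i<m$. Then \eqref{Equ:Pairs} gives the same for $i=1$ and $i=m$.

As $x$ runs over $A$, the index $j_i$ runs over $F_i$. So $\sigma$ is constant
on $F_i$, which means that $F_i$ is a single part, and $F_{i+1}=F_i+\epsilon$.
These parts form an $m$-ladder, contrary to (A3). This proves \eqref{Equ:Span}.

\smallskip
\emph{Step 6: proof of (a).}
Let $\gamma(\tau_i,v_i)$, $i\in[m]$, be independent and uniform on $\Gamma$. The
word $\tau$ fails to be simple with probability at most $m^2/(p-1)$. Given a
simple $\tau$, the first coordinate of the product \eqref{Equ:Product} is the
image of a uniform element of $V^m$ under a homomorphism which is onto $L$, by
\eqref{Equ:Span}. So it is uniform on $L$. Therefore
\[
d_0(m)\le\frac{m^2}{p-1}+\|\nu-\pi_B\|,
\]
where $\nu$ is the law of $2\sum_{i\le m}\varphi(\tau_i)$ and $\pi_B$ is uniform
on $B$. By Weil's bound, each non-trivial Fourier coefficient of the law of
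$2\varphi(\tau_1)$ has modulus at most $(4\sqrt p+1)/(p-1)\le5/\sqrt p$. The
Cauchy--Schwarz inequality and Parseval's identity now give
\[
4\|\nu-\pi_B\|^2\le p^3(25/p)^m\le25^4/p .
\]
Since $p\ge10^9n^2\ge1.6\cdot10^{10}$, we obtain $d_0(m)\le0.01$. In particular,
the products of $m$ elements of $\Gamma$ cover more than half of $G$, so
$\Gamma$ generates $G$.
\end{proof}

\subsection{Worst-Case Theorem}
\label{SubSec:Worst}
We first bound the probability that reinforcement produces a ladder.

\begin{lemma}
\label{Lem:Ladder}
For $\alpha\in(0,1)$ and $n\ge m\ge3$,
\[
\bP(\Pi_n\text{ has an $m$-ladder})\le3\beta^{m-1}+\frac{2n\beta^m}{m}.
\]
\end{lemma}

\begin{proof}
Consider first ladders of singletons. For $m\le b\le n$, let $E_b$ be the event
that $b-m+1,\dots,b$ are isolated at time $n$. Then $\bP(E_m)\le\beta^{m-1}$.
For $b>m$, on $E_b\setminus E_{b-1}$ the index $b-m$ is not isolated. So either
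it is not fresh, or it is copied by an index in $\{b+1,\dots,n\}$.

The first case has probability at most
\[
\alpha\beta^m\prod_{j=b+1}^n\Big(1-\frac{\alpha m}{j-1}\Big)
\le\alpha\beta^m(b/n)^{\alpha m},
\]
and $\sum_{b\le n}(b/n)^{\alpha m}\le1+n/(\alpha m)$. In the second case
$b-m+1,\dots,b$ are fresh, and the first index after $b$ to copy an element of
$\{b-m,\dots,b\}$ copies $b-m$. By symmetry this has probability at most
$\beta^m/(m+1)$. Summing over $b$,
\[
\bP\Big(\bigcup_bE_b\Big)
\le\beta^{m-1}+\beta^m\Big(\alpha+\frac nm\Big)+\frac{n\beta^m}{m}
\le2\beta^{m-1}+\frac{2n\beta^m}{m}.
\]

Now let $F,F+1,\dots,F+(m-1)$ be clusters with $|F|\ge2$, and let $a<j$ be the
two smallest elements of $F$. These clusters are disjoint, so $j\ge a+m$. For
$0\le i<m$, the two smallest elements of $F+i$ are $a+i$ and $j+i$. Hence $a+i$
is fresh and $u_{j+i}=a+i$. For given $a$ and $j$ this has probability at most
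$\beta^{m-1}(j-1)^{-m}$. The sum over $a$ and $j$ is at most
$\beta^{m-1}\sum_{k\ge m}k^{1-m}\le\beta^{m-1}$.
\end{proof}

\begin{theorem}
\label{Thm:Worst}
For every $\alpha\in(0,1)$ and every $m\ge4$,
\begin{equation}
\label{Equ:Worst}
\frac1{100}\,\frac{m}{(1-\alpha)^m}\le t_\alpha^*(m)\le1100\,\frac{m}{(1-\alpha)^m}.
\end{equation}
The upper bound holds for all $m\ge1$. The lower bound holds already for a
simple random walk on a Cayley graph of a metabelian group, which satisfies
$t_0=m$ and $d_\alpha(\ell)\ge0.85$ for all $\ell\le m(1-\alpha)^{-m}/100$.
\end{theorem}

\noindent
{\bf Remark:}
The function $d_\alpha$ need not be monotone. By the last assertion,
\eqref{Equ:Worst} remains true if $t_\alpha$ is defined as the first time
$n\ge1$ at which $d_\alpha(n)\le1/4$.

\medskip\noindent
{\bf Remark:}
Runs of consecutive isolated indices were used by Peres and Qin to prove
exponential convergence for a fixed pair $(G,\mu)$
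\cite[Proposition 1.3]{PeQi26a}. The upper bound below is a quantitative form of
their idea. The lower bound shows that it cannot be improved in general.

\begin{proof}
\emph{Lower bound.}
Let $n=\lfloor m\beta^{-m}/100\rfloor$, and take $G=G(m,\max\{m,n\})$ and $\mu$
from Theorem~\ref{Thm:Ladder}. Part (a), together with part (b) for the partition
of $[m-1]$ into singletons, gives $t_0=m$.

Let $\ell\le n$. If $\ell<m$, then $\Pi_\ell$ has no $m$-ladder. If $\ell\ge m$,
then $\beta^m\le1/100$, so $\beta^{m-1}\le100^{-3/4}<0.032$. By
Lemma~\ref{Lem:Ladder}, $\Pi_\ell$ then has an $m$-ladder with probability at
most $0.096+0.02<0.12$. In both cases \eqref{Equ:Rep} and
Theorem~\ref{Thm:Ladder}(b) give
\[
d_\alpha(\ell)\ge\bP(S_\ell\in\cZ)-\pi(\cZ)\ge0.88\cdot0.99-0.01>0.85 .
\]
Thus $t_\alpha\ge n+1>m\beta^{-m}/100$.

\smallskip
\emph{Upper bound.}
Suppose that $d_0(m)\le1/4$. In independent trials with success probability
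$\beta$, the mean waiting time for $m$ successes in a row is
\[
\lambda=\sum_{i=1}^m\beta^{-i}=\frac{\beta^{-m}-1}{\alpha}.
\]
Put $h=\lceil32\lambda\rceil\le33\lambda$, and let $n\ge1089\,m\beta^{-m}$. Since
$\lambda\le m\beta^{-m}$ and $\alpha\lambda\le\beta^{-m}$, we have
$n-h\ge32\alpha mh>0$.

By Markov's inequality, with probability at least $1-2\lambda/h\ge15/16$ the
window $\{n-h+1,\dots,n\}$ contains two disjoint runs of $m$ fresh indices. Take
the first two. They are determined by $(\eta_j)$. Given $(\eta_j)$, each
non-fresh index of the window copies an element of these runs with probability
at most $2m/(n-h)$. The expected number of non-fresh indices in the window is
$\alpha h$. So the probability that the two runs exist and one of their elements
is copied by time $n$ is at most $2\alpha mh/(n-h)\le1/16$.

Thus, with probability at least $7/8$, there are two disjoint runs of $m$
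indices isolated at time $n$. Condition on the forest and on the steps outside
these runs. Then $S_n=aYbY'c$, where $a,b,c$ are fixed and $Y,Y'$ are independent
with law $\mu^{*m}$. The laws $\rho$ of $aY$ and $\rho'$ of $bY'c$ are within
$1/4$ of $\pi$. Since $\rho*\rho'-\pi=(\rho-\pi)*(\rho'-\pi)$,
\[
\|\rho*\rho'-\pi\|\le2\|\rho-\pi\|\,\|\rho'-\pi\|\le1/8 .
\]
Averaging gives $d_\alpha(n)\le1/8+1/8$. Hence
$t_\alpha\le\lceil1089\,m\beta^{-m}\rceil\le1100\,m\beta^{-m}$.
\end{proof}

\section{Polynomial Comparison of the Mixing Times}
\label{Sec:Poly}
The groups of Theorem~\ref{Thm:Ladder} are very large, and in this section we
show that they have to be. Isolated steps which are not consecutive still remove
a fixed fraction of the relative entropy in every $t_0$ steps. As the relative
entropy starts at $\log|G|$, about $\log\log|G|$ such rounds suffice.

\subsection{Entropy of a Product with Revealed Factors}
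\label{SubSec:Entropy}
We use the following theorem of Cohen et al.\ \cite{CIRRSZ93}. If any two rows of
a stochastic matrix are within $\delta$ in total variation, then applying the
matrix to two laws multiplies their relative entropy by at most $\delta$. In
particular, for every law $\rho$ on $G$,
\begin{equation}
\label{Equ:Contraction}
d_0(m)\le1/4\quad\Longrightarrow\quad D(\rho*\mu^{*m})\le\tfrac12D(\rho).
\end{equation}
The next lemma combines this with the chain rule argument behind Shearer's
inequality \cite{CGFS86}. For related entropy estimates on walks with resampled
steps, see \cite{BeBr23}.

\begin{lemma}
\label{Lem:Entropy}
Suppose that $d_0(m)\le1/4$. Let $Y_{k,i}$, $k\in[K]$, $i\in[m]$, be independent
with law $\mu$. Let $A_1,\dots,A_K$ be independent random subsets of $[m]$,
independent of the $Y_{k,i}$, with $\bP(i\in A_k)\ge\theta_k\ge0$ for all $i$ and
$k$. Fix $h_0,\dots,h_K\in G$, and put
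\[
W_0=h_0,\qquad W_k=W_{k-1}\,Y_{k,1}\cdots Y_{k,m}\,h_k .
\]
Let $\cK_k$ be generated by the sets $A_l$ and the variables $Y_{l,i}$ with
$l\le k$ and $i\notin A_l$. Then
\[
\bE\,D\big(\Law(W_K\mid\cK_K)\big)\le\log|G|\,\prod_{k=1}^K(1-\theta_k/2).
\]
\end{lemma}

\begin{proof}
Let $R$ have law $\rho$, let $Y_1,\dots,Y_m$ have law $\mu$, all independent, and
put $W=RY_1\cdots Y_m$. For $J\subset[m]$ write $Y_J=(Y_j)_{j\in J}$. If
$i\notin J$, then by independence
\[
I(Y_i;W\mid Y_J)=H(Y_i)-H(Y_i\mid W,Y_J),
\]
which increases with $J$. Also $H(W\mid Y_{[m]})=H(R)$. So for a fixed
$A\subset[m]$ the chain rule gives
\begin{align*}
H(W\mid Y_{A^c})-H(R)&=I(Y_A;W\mid Y_{A^c})
=\sum_{i\in A}I(Y_i;W\mid Y_{A^c\cup[i-1]})\\
&\ge\sum_{i\in A}I(Y_i;W\mid Y_{[i-1]}).
\end{align*}
The terms of the last sum are non-negative. Their total over all $i\in[m]$ is
$H(W)-H(R)$, which is at least $D(\rho)/2$ by \eqref{Equ:Contraction}. Now let
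$A$ be random and independent of the other variables, with
$\bP(i\in A)\ge\theta$ for every $i$. Averaging over $A$ yields
\[
\bE\,D\big(\Law(W\mid A,Y_{A^c})\big)\le(1-\theta/2)\,D(\rho).
\]
Apply this conditionally on $\cK_{k-1}$, with $\rho=\Law(W_{k-1}\mid\cK_{k-1})$.
Multiplication by $h_k$ does not change entropy, and $D(\Law(W_0))=\log|G|$, so
the lemma follows by induction.
\end{proof}

\subsection{Repetitions in a Late Window}
\label{SubSec:Window}
To apply Lemma~\ref{Lem:Entropy} we need stretches of the walk whose steps come
from distinct clusters.

\begin{lemma}
\label{Lem:Window}
Let $0<s\le1$ and $\alpha(1+s)<1$. Let $1\le w\le n_0$ and
$J=\{n_0+1,\dots,n_0+w\}$. For every $i\in J$, the probability that the cluster
of $i$ contains another element of $J$ is at most $C(\alpha,s)(w/n_0)^s$.
\end{lemma}

\begin{proof}
Put $M_l=\bE\sum_{F\in\Pi_l}|F|^{1+s}$. The index $l+1$ joins $F\in\Pi_l$ with
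conditional probability $\alpha|F|/l$, and
$(x+1)^{1+s}-x^{1+s}\le(1+s)(x^s+1)$ for $x\ge0$. Hence
\[
M_{l+1}\le\Big(1+\frac{\alpha(1+s)}{l}\Big)M_l+2 .
\]
By induction $M_l\le C_0l$, where $C_0=2/(1-\alpha(1+s))$.

The probability that $i$ copies an element of $J$, or is copied by one, is at
most $2w/n_0$. Suppose that neither happens, and that the cluster of $i$ contains
some $j\in J\setminus\{i\}$. Then $i$ is not fresh, and $u_i$ lies in some
$F\in\Pi_{n_0}$. The path from $j$ to the smallest element of its cluster avoids
$i$, so it leaves $J$ at an index $j'\ne i$ with $u_{j'}\in F$. Given
$\Pi_{n_0}$, the probability that such $F$ and $j'$ exist is at most
\[
\sum_{F\in\Pi_{n_0}}\frac{|F|}{n_0}\min\Big\{1,\frac{w|F|}{n_0}\Big\}
\le\Big(\frac w{n_0}\Big)^s\frac1{n_0}\sum_{F\in\Pi_{n_0}}|F|^{1+s}.
\]
Taking expectations proves the lemma, with the constant $C_0+2$.
\end{proof}

\subsection{Comparison on an Arbitrary Finite Group}
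\label{SubSec:Comparison}

\begin{theorem}
\label{Thm:Poly}
Let $\alpha\in(0,1)$, and let $\kappa\ge2$ satisfy $\kappa>1/(1-\alpha)$. For
every finite group $G$ with $|G|\ge3$ and every $\mu$,
\begin{equation}
\label{Equ:Poly}
t_\alpha\le C(\alpha,\kappa)\,t_0^{\kappa}\,\log\log|G| .
\end{equation}
\end{theorem}

\begin{proof}
Put $m=t_0$ and $s=1/(\kappa-1)$. Then $0<s\le1$ and $\alpha(1+s)<1$. Let
\[
K=\big\lceil128\beta^{-1}\log(32\log|G|)\big\rceil,\qquad w=Km .
\]
It suffices to show that $d_\alpha(n)\le1/4$ for all $n\ge C_1Km^\kappa$, with a
suitable $C_1=C_1(\alpha,\kappa)\ge4$. For such $n$ put $n_0=n-w$. Then
$n_0\ge n/2\ge\max\{w,2m^2\}$ and $(w/n_0)^s\le(2/C_1)^s/m$.

\smallskip
\emph{Step 1: good segments.}
Split $J=\{n_0+1,\dots,n\}$ into $K$ segments of $m$ consecutive indices. Call a
segment \emph{good} if none of its indices shares a cluster with another index
of $J$, and \emph{bad} otherwise. By Lemma~\ref{Lem:Window}, we may choose $C_1$
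so that each segment is bad with probability at most $\beta/64$. By Markov's
inequality, more than $\beta K/4$ segments are then bad with probability at most
$1/16$. By Chebyshev's inequality, $J$ has fewer than $\beta w/2$ fresh indices
with probability at most $4/(\beta w)\le1/32$. Let $a_k$ be the number of fresh
indices in the $k$-th segment. With probability at least $7/8$,
\begin{equation}
\label{Equ:Fresh}
\sum_{k\text{ good}}a_k\ge\frac{\beta w}2-\frac{\beta Km}4=\frac{\beta Km}4 .
\end{equation}

\smallskip
\emph{Step 2: the positions of the fresh indices.}
Encode the forest by $\omega=(\omega_2,\dots,\omega_n)$, where
$\omega_j=\eta_ju_j$. These coordinates are independent, with
$\bP(\omega_j=0)=\beta$ and $\bP(\omega_j=i)=\alpha/(j-1)$ for $i\in[j-1]$. If
$j$ lies in a good segment, then $\omega_j\le n_0$ and $j$ is not copied by time
$n$. So permuting the entries of $\omega$ inside a good segment only relabels
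some leaves and isolated vertices of the forest. It preserves the set of good
segments, the numbers $a_k$, and the partition of $J$ into clusters.

Call two forests equivalent if they differ by such permutations, and condition
on the equivalence class of $\omega$. The class is a product set over the good
segments, so the arrangements of different good segments are conditionally
independent. The probabilities of two arrangements of one segment differ by a
factor of at most $(1+m/n_0)^m\le2$. Under a uniform arrangement, a given index
of the $k$-th segment would be fresh with probability $a_k/m$. Hence, if that
segment is good, each of its indices is fresh with conditional probability at
least $\theta_k=a_k/(2m)$.

\smallskip
\emph{Step 3: entropy.}
Fix a class for which \eqref{Equ:Fresh} holds. Let $A$ be the set of fresh
indices in good segments, and put $W=X_{n_0+1}\cdots X_n$. The partition of $J$
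is constant on the class. So, given the class, $(X_j)_{j\in J}$ is independent of
$\omega$, and the steps in good segments are independent with law $\mu$ and
independent of the steps in bad segments. Condition also on the latter, and
apply Lemma~\ref{Lem:Entropy} to the good segments, with the products of the
intervening bad segments as the $h_k$. By \eqref{Equ:Fresh}, the conditional mean
of $D(\Law(W\mid\omega,X_{J\setminus A}))$ given the class is at most
\[
\log|G|\,\exp\Big(-\sum_{k\text{ good}}\frac{a_k}{4m}\Big)
\le e^{-\beta K/16}\log|G|\le\frac1{32}.
\]
By Pinsker's inequality $\|\rho-\pi\|^2\le D(\rho)/2$ and Jensen's inequality,
the conditional mean of $\|\Law(W\mid\omega,X_{J\setminus A})-\pi\|$ is at most
$1/8$.

The indices in $A$ are isolated at time $n$. So, given $\omega$, the steps $X_A$
are independent of $X_{[n]\setminus A}$. Since $S_n=S_{n_0}W$, the law of $S_n$
given $(\omega,X_{[n]\setminus A})$ is a left translate of the law of $W$ given
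$(\omega,X_{J\setminus A})$, and the two are at the same distance from $\pi$.
Averaging, and adding the probability that \eqref{Equ:Fresh} fails, gives
$d_\alpha(n)\le1/8+1/8$.
\end{proof}

\section{Applications and Examples}
\label{Sec:Applications}
The first three subsections draw on Theorems~\ref{Thm:Ladder}
and~\ref{Thm:Worst}. The last one shows that there is no comparison in the
opposite direction.

\subsection{Weak Reinforcement}
The constants in \eqref{Equ:Worst} do not depend on $\alpha$. So we can read off
how weak the reinforcement must be for a linear or a polynomial comparison to
hold on all groups.

\begin{cor}
Let $\alpha_m\in(0,1)$ and $m\to\infty$. Then $t^*_{\alpha_m}(m)=O(m)$ if and
only if $\alpha_m=O(1/m)$, and $t^*_{\alpha_m}(m)=m^{O(1)}$ if and only if
$\alpha_m=O((\log m)/m)$.
\end{cor}

\begin{proof}
Use \eqref{Equ:Worst}, together with $(1-\alpha)^{-m}\ge e^{\alpha m}$ for all
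$\alpha$, and $(1-\alpha)^{-m}\le e^{2\alpha m}$ for $\alpha\le1/2$.
\end{proof}

\subsection{Dependence on the Order of the Group}
No smaller power of $\log\log|G|$ can appear in \eqref{Equ:Poly}, whatever the
power of $t_0$.

\begin{cor}
Let $\alpha,\varepsilon\in(0,1)$ and $\kappa>0$. Over simple random walks on
finite Cayley graphs, the ratio
$t_\alpha\big/\big(t_0^\kappa(\log\log|G|)^{1-\varepsilon}\big)$ is unbounded.
\end{cor}

\begin{proof}
Take the groups used for the lower bound in Theorem~\ref{Thm:Worst}, with
$m\to\infty$ and $n=\lfloor m\beta^{-m}/100\rfloor$. They satisfy $t_\alpha>n$,
$t_0=O(\log n)$ and $\log\log|G|=O(n\log n)$.
\end{proof}

\subsection{Lazy Walks}
The exponential delay also occurs for lazy simple random walk, whose step is $e$
with probability $1/2$ and a uniform generator otherwise.

\begin{theorem}
\label{Thm:Lazy}
Let $\alpha\in(0,1)$. For all large $m$ there is a finite Cayley graph on which
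lazy simple random walk satisfies $t_0\le4m$ and
$t_\alpha\ge e^{\alpha(1-\alpha)m/10}$.
\end{theorem}

\begin{proof}
Let $n=\lfloor e^{\alpha\beta m/10}\rfloor$, which exceeds $m$ for large $m$, and
take $G(m,n)$, $\Gamma$ and $\cZ$ from Theorem~\ref{Thm:Ladder}. By Chebyshev's
inequality, the ordinary lazy walk moves fewer than $m$ times in $4m$ steps with
probability at most $1/m$. So Theorem~\ref{Thm:Ladder}(a) gives $t_0\le4m$.

To realize the reinforced lazy walk, declare each cluster \emph{active} with
probability $1/2$, independently. Give the active clusters independent uniform
values in $\Gamma$, and the others the value $e$. List the active indices of
$[n]$ in order, and let $\Pi'$ be the partition of this list into clusters. By
Theorem~\ref{Thm:Ladder}(b), it suffices to show that $\Pi'$ has an $m$-ladder
with probability tending to $0$, since then $d_\alpha(n)>1/4$ and
$t_\alpha\ge n+1$.

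The smallest elements of the parts of a ladder are $m$ successive active indices
which are all fresh. So, with $h=\lfloor m/2\rfloor$, a ladder yields an interval
$\{a+1,\dots,a+h\}\subset[n]$ with $a\ge h$ that contains no active non-fresh
index. Let $N_j$ be the number of active indices in $[j]$. Given the past, $j+1$
is active and non-fresh with probability $\alpha N_j/j$. Counting only fresh
indices shows that $N_j$ dominates a binomial variable with parameters $j$ and
$\beta/2$. Hence $\bP(N_j<\beta j/4)\le e^{-\beta j/16}$ by Chernoff's bound. The
probability of a ladder is therefore at most
\[
\sum_{j\ge h}e^{-\beta j/16}+n(1-\alpha\beta/4)^h,
\]
which tends to $0$ as $m\to\infty$.
\end{proof}

\subsection{Speed-Up on an Abelian Group}
On cycles, reinforcement changes the order of the mixing time only when
$\alpha\ge1/2$, and by at most a square root \cite[Theorem 1.4]{PeQi26a}. In
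general no function of $t_\alpha$ bounds $t_0$, however small $\alpha>0$ is.

\begin{theorem}
\label{Thm:Fast}
Let $G=(\bZ/5\bZ)^d$ and $\mu=\nu^{\otimes d}$, where
$\nu(x)=(1+\cos(2\pi x/5))/5$. Then $t_0\ge\log_4d-3$, while
$t_\alpha\le C(\alpha)$ for every $\alpha\in(0,1)$.
\end{theorem}

\begin{proof}
The Fourier coefficients of $\nu$ are $\hat\nu(0)=1$, $\hat\nu(\pm1)=1/2$ and
$\hat\nu(\pm2)=0$. So the proportion of zero coordinates has mean
$1/5+2^{1-n}/5$ under $\mu^{*n}$, mean $1/5$ under $\pi$, and variance at most
$1/(4d)$ under both. Chebyshev's inequality gives
$d_0(n)\ge1-25\cdot4^n/(2d)$, and the bound on $t_0$ follows.

Next, $\hat\nu(\xi)\hat\nu(2\xi)=0$ for every $\xi\ne0$. Hence $Y+2Y'$ is exactly
uniform when $Y$ and $Y'$ are independent with law $\mu$. Let $N_k(n)$ be the
number of parts of size $k$ in $\Pi_n$. Since $G$ is abelian, \eqref{Equ:Rep}
gives
\[
d_\alpha(n)\le\bP(N_1(n)=0)+\bP(N_2(n)=0).
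\]
The right side does not depend on $d$, so it suffices to show that it tends to
$0$. As in \cite{Si55},
\begin{align*}
\bE N_1(n+1)&=(1-\alpha/n)\,\bE N_1(n)+\beta,\\
\bE N_2(n+1)&=(1-2\alpha/n)\,\bE N_2(n)+\alpha\,\bE N_1(n)/n .
\end{align*}
Thus $\bE N_1(n)/n\to\beta/(1+\alpha)$ and
$\bE N_2(n)/n\to\alpha\beta/((1+\alpha)(1+2\alpha))$. Changing one pair
$(\eta_j,u_j)$ removes at most one edge of the forest and adds at most one, so it
changes $N_k(n)$ by at most $4$. By the Efron--Stein inequality both variances
are $O(n)$, and Chebyshev's inequality finishes the proof.
\end{proof}

\section{Conclusion}
\label{Sec:Conclusion}
On a general finite group, the largest delay that step reinforcement can cause
is the time the forest needs to produce $t_0$ consecutive isolated indices. This
time has order $t_0(1-\alpha)^{-t_0}$, uniformly in $\alpha$. For fixed $\alpha$,
a super-polynomial delay is possible only when $\log\log|G|$ is super-polynomial
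in $t_0$. Two questions are not answered here. We do not know the best exponent
of $t_0$ in Theorem~\ref{Thm:Poly}, nor whether $t_0$ is always bounded by a
polynomial in $t_\alpha$ and $\log\log|G|$.

\end{document}
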